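\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ft}{\mathfrak t}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\IG}{\mathcal I\Gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title[Factorization in the double and integrability]
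{Factorization in the double and integrability on coboundary
dynamical Poisson groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every equivariant classical dynamical $r$-matrix, we solve the flows of
central functions on the gauge group bundle of the associated Poisson groupoid
by factorization, on their whole interval of existence. The same construction
yields first integrals. For a complex semisimple group with a reductive subgroup
of maximal rank, we prove that the reduced system is degenerately integrable on
every symplectic leaf, whatever the $r$-matrix. This covers all of Li's
hyperbolic spin Ruijsenaars--Schneider models. For other subgroups a complete set
of integrals still exists if logarithms are allowed. An example on $SL_3$ shows
that without them even Liouville integrability can fail.
\end{abstract}

\maketitle

\section{Introduction}

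Lax equations attached to a constant classical $r$-matrix have two familiar
features: the central functions Poisson commute, and their flows are found by
factorizing a one-parameter subgroup \cite{STS}. When the $r$-matrix depends on
a dynamical variable, the Poisson Lie group gives way to the coboundary dynamical
Poisson groupoid $\Gamma=U\times G\times U$ of Etingof and Varchenko \cite{EV}.
Here $U$ is open in the dual of the Lie algebra of a subgroup $H\subset G$.
Li showed that both features survive on the gauge group bundle $\IG$. The central
functions commute on $\IG/H$ \cite[Thm.~3.1]{L1}, and their flows are solved by a
factorization on $\Gamma$ \cite[Thm.~4.9]{L1}. His examples are hyperbolic spin
Ruijsenaars--Schneider (RS) models, one for each simple group and each subset
$\pi'$ of the set $\pi$ of simple roots. They include the equations for affine
Toda solitons found in \cite{BH}, and their solution is pursued in \cite{L2}.

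Li's factorization theorem assumes the modified dynamical Yang--Baxter equation
for a nondegenerate invariant form, takes $G$ and $U$ simply connected, and gives
the solution on an interval of unspecified length. Moreover, commutativity alone
falls well short of integrability. The RS models have only $\operatorname{rank}G$
commuting Hamiltonians, on a reduced space of dimension $\dim G$.

Degenerate integrability in the sense of Nekhoroshev \cite{N} has been proved for
particular $r$-matrices. Following the work of Gekhtman and Shapiro on Toda flows
\cite{GS}, Reshetikhin \cite{Re} proved it on every symplectic leaf of a simple
group with its standard constant $r$-matrix. Arthamonov and Reshetikhin \cite{AR}
proved it on generic leaves of moduli spaces of flat connections, where the
one-holed torus gives spin RS models of the type $\pi'=\pi$. For the doubles of a
compact group, Feh\'er \cite{F} expressed the reduced systems through dynamical
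$r$-matrices and suggested that integrability might hold on all leaves. Feh\'er
and Fairon \cite{FF} established it on the leaves of a dense open subset. Singular
strata have recently been studied for spin Calogero--Moser--Sutherland systems
\cite{CJRX,MZ}.

We treat all $r$-matrices at once. To each one we attach a subgroup $L$ of a
double $D$ of $G$, and a map $\Phi:U\to D/L$. Our results are the following.

(a) The equation $e^{t\xi_0}\Phi(u_0)=k(t)\Phi(u(t))$ solves the flows, with no
condition on $G$, $H$, $U$ or the $r$-matrix. It is solvable exactly as long as
the solution exists (Theorem~\ref{thm:fact}).

(b) For complex semisimple $G$ and any holomorphic $r$-matrix, the reduced system
has a complete set of integrals on every symplectic leaf, singular strata
included. They are built from rational functions on $D$ and their logarithms. If
$L$ is algebraic, they can be taken single-valued and meromorphic
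(Theorem~\ref{thm:int}, which allows more general $G$). The group $L$ is always
algebraic when $H$ is reductive of maximal rank (Theorem~\ref{thm:max}).

(c) The assertion that these systems always have enough single-valued integrals
is false. A Belavin--Drinfeld $r$-matrix on $SL_3$ has a six-dimensional leaf with
only two independent meromorphic integrals (Theorem~\ref{thm:counter}).

Two ingredients come from earlier work. The link between dynamical $r$-matrices
and Lagrangian subalgebras of a double is due to Lu \cite{Lu} and Liu and Xu
\cite{LX}; see also \cite{PP,Al}. Proposition~\ref{prop:fol} is a form of it. The
idea of taking as integrals the functions on the double that are invariant under
conjugation by the dual group is Reshetikhin's \cite{Re}. Our integrability
results are holomorphic, so they complement those of \cite{FF} on compact groups.
We do not decide whether the integrals in (b) contain a single-valued commuting
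family of Liouville type.

Section 2 constructs $L$ and $\Phi$, and Section 3 proves the factorization
theorem. Section 4 is devoted to integrability. In Section 5 we apply the results
to the spin RS models, and Section 6 contains the counterexample.

\section{Dynamical $r$-matrices and the double}

Our data are a connected Lie group $G$, a connected Lie subgroup $H$ with
$\iota:\fh\to\fg$ the inclusion of Lie algebras, and a connected $H$-stable open
set $U\subset\fh^*$. In Sections 2 and 3 they may be real and smooth, or complex
and holomorphic. A dot denotes the adjoint and coadjoint actions, so that
$\la X\cdot A,Y\ra=-\la A,[X,Y]\ra$. We use matrix notation for translations.

Let $R$ be an $H$-equivariant classical dynamical $r$-matrix on $U$. This means
that $R(u):\fg^*\to\fg$ is skew-symmetric, that
$R(h\cdot u)(h\cdot A)=h\cdot R(u)A$, and that
\begin{equation}\label{cdybe}
[RA,RB]-R(RA\cdot B-RB\cdot A)+(\partial_AR)B-(\partial_BR)A+d\la RA,B\ra
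=\chi(A,B)
\end{equation}
for a constant $G$-equivariant map $\chi:\fg^*\times\fg^*\to\fg$. Here
$\partial_A$ is the derivative in the direction $\iota^*A$, and
$d\la RA,B\ra\in\fh$. The left side, paired with $C\in\fg^*$, is alternating in
$A,B,C$. Hence $\la\chi(A,B),C\ra$ is an invariant alternating form.

For a function $\varphi(u,g,v)$ on $\Gamma$, let
$\delta_1\varphi,\delta_2\varphi\in\fh$ be its derivatives in $u$ and $v$. Let
$\nabla\varphi,\nabla'\varphi\in\fg^*$ be its derivatives along $e^{tX}g$ and
$ge^{tX}$. The Poisson bracket of \cite{EV}, in the conventions of \cite{L1}, is
\begin{equation}\label{bracket}
\begin{aligned}
\{\varphi,\psi\}={}&\la u,[\delta_1\varphi,\delta_1\psi]\ra
-\la v,[\delta_2\varphi,\delta_2\psi]\ra
-\la\delta_1\varphi,\nabla\psi\ra-\la\delta_2\varphi,\nabla'\psi\ra\\
&+\la\delta_1\psi,\nabla\varphi\ra+\la\delta_2\psi,\nabla'\varphi\ra
+\la R(v)\nabla'\varphi,\nabla'\psi\ra-\la R(u)\nabla\varphi,\nabla\psi\ra .
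\end{aligned}
\end{equation}
The action $h\cdot(u,g,v)=(h\cdot u,hgh^{-1},h\cdot v)$ is Hamiltonian, with
momentum map $u-v$. Its zero level is $\IG$, which we identify with $U\times G$.

Let $x=(u,g)\in\IG$, and let $\xi$ belong to $(\fg^*)^g=\{\xi:g\cdot\xi=\xi\}$,
the annihilator of the tangent space to the conjugacy class of $g$. If $\psi$ is a
function on $G$ with $\nabla\psi(g)=\xi$, then also $\nabla'\psi(g)=\xi$. By
\eqref{bracket}, its Hamiltonian vector at $x$ is tangent to $\IG$ and equals
\begin{equation}\label{Xxi}
X_\xi:\qquad \dot u=-\iota^*\xi,\qquad \dot g=(R(u)\xi)\,g-g\,(R(u)\xi).
\end{equation}
The flow of a central function $f$ on $\IG$ is therefore given by \eqref{Xxi}
with $\xi=\nabla f(g)$.

The \emph{double} is the Lie algebra $\fd=\fg\oplus\fg^*$ in which $\fg$ is a
subalgebra and
\[
[X,A]=X\cdot A,\qquad [A,B]=-\chi(A,B)\qquad(X\in\fg,\ A,B\in\fg^*).
\]
The Jacobi identity follows from the invariance of $\chi$. For three elements of
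$\fg^*$, use $\la\chi(A,B)\cdot C,X\ra=-\la\chi(A,B),X\cdot C\ra$ and sum
cyclically. We fix a connected Lie group $D$ with Lie algebra $\fd$ and a
homomorphism $G\to D$ integrating the inclusion, which we omit from the notation.
For solving \eqref{Xxi} this is no restriction. Such a homomorphism exists on the
universal cover of $G$, and the data and the solutions lift to that cover.

Write a tangent vector to $U\times D$ at $(u,w)$ as $(\dot u,w^{-1}\dot w)$, and
put
\[
V_A=(\iota^*A,\;A+R(u)A),\qquad W_Z=(-Z\cdot u,\;Z)\qquad(A\in\fg^*,\ Z\in\fh).
\]
The fields $W_Z$ generate the right action $(u,w)h=(h^{-1}\cdot u,wh)$. Together
with the $V_A$ they span a distribution $\cE$ of rank $\dim G+\dim H$, which is
invariant under left translations of $D$.

\begin{proposition}\label{prop:fol}
The distribution $\cE$ is integrable. Let $\cL$ be a leaf and put
$L=\{d\in D:d\cL=\cL\}$. Then $\cL$ is $H$-stable, $L$ is a Lie subgroup of
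dimension $\dim G$, and $\cL\to U$ is a principal $L$-bundle. For
$(u,w)\in\cL$, the Lie algebra of $L$ is
\begin{equation}\label{l}
\fl=\Ad_w\{A+R(u)A+Z:\ A\in\fg^*,\ Z\in\fh,\ \iota^*A=Z\cdot u\}.
\end{equation}
\end{proposition}

\begin{proof}
By equivariance, $h\in H$ carries $V_A$ to $V_{h^{-1}\cdot A}$, so it preserves
$\cE$. Thus only the brackets $[V_A,V_B]$ need to be checked. Put
$C=RA\cdot B-RB\cdot A$ and $Z=d\la RA,B\ra$. By \eqref{cdybe},
\[
[V_A,V_B]=\bigl(0,\ (\partial_AR)B-(\partial_BR)A+[A+RA,B+RB]\bigr)
=(0,\ C+RC-Z).
\]
Differentiating the equivariance of $R$ along $Y\in\fh$ gives
\[
\la Y\cdot u,Z\ra=\la B,[Y,RA]\ra-\la A,[Y,RB]\ra=\la C,Y\ra .
\]
Since $\la Y\cdot u,Z\ra=-\la Z\cdot u,Y\ra$, this says $\iota^*C=-Z\cdot u$.
Hence $[V_A,V_B]=V_C-W_Z$ at each point, and $\cE$ is integrable. Its leaves are
$H$-stable because $H$ is connected.

Choose a linear section $s$ of $\iota^*$. Any path $u(t)$ lifts to a path tangent
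to $\cE$, by solving $w^{-1}\dot w=s\dot u+R(u)s\dot u$. So $\cL\to U$ is a
surjective submersion. Left translations permute the leaves, and therefore $L$
acts simply transitively on the fibers of $\cL$. The tangent space to a fiber
consists of the vectors $V_A+W_Z$ with $\iota^*A=Z\cdot u$, which gives
\eqref{l}.
\end{proof}

The group $L$ need not be closed or connected, and another choice of leaf replaces
it by a conjugate. We fix $\cL$ and define an $H$-equivariant map
\[
\Phi:U\to D/L,\qquad \Phi(u)=w^{-1}L\quad\text{for }(u,w)\in\cL .
\]
It depends only on $R$ and the leaf. If $H$ is trivial, $\fl$ is conjugate to the
dual Lie algebra of the Poisson Lie group $G$.

\section{Exact solvability and factorization problems in the double}

Let $f$ be a central function, let $(u_0,g_0)\in\IG$, and put
$\xi_0=\nabla f(g_0)\in\fg^*\subset\fd$. Let $I\ni0$ be an interval or, in the
holomorphic case, a simply connected domain in $\C$. By a \emph{factorization} on
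$I$ we mean a smooth (respectively holomorphic) curve $(u(t),k(t))$ in $U\times G$
that starts at $(u_0,1)$ and satisfies
\begin{equation}\label{fact}
e^{t\xi_0}\,\Phi(u_0)=k(t)\,\Phi(u(t)).
\end{equation}
If $(u_0,w_0)\in\cL$, this says that $(u(t),w(t))\in\cL$, where
$w(t)=w_0e^{-t\xi_0}k(t)$.

\begin{theorem}\label{thm:fact}
\textup{(a)} The flow line of $f$ through $(u_0,g_0)$ exists on $I$ if and only if
there is a factorization on $I$.

\textup{(b)} For any factorization, $Z(t)=k^{-1}\dot k+R(u)(k^{-1}\cdot\xi_0)$
lies in $\fh$. If $h:I\to H$ solves $\dot hh^{-1}=-Z$ with $h(0)=1$, the flow line
is
\[
h(t)^{-1}\cdot\bigl(u(t),\,k(t)^{-1}g_0k(t)\bigr).
\]
In particular, every factorization gives the reduced flow on $\IG/H$.

\textup{(c)} A factorization is unique up to $(u,k)\mapsto(h^{-1}\cdot u,kh)$,
where $h:I\to H$ and $h(0)=1$. Exactly one factorization has $Z=0$.
\end{theorem}

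\begin{proof}
Let $(u(t),g(t))$ be the flow line on $I$ and put $\xi=\nabla f(g)$. Solve
$k^{-1}\dot k=-R(u)\xi$ with $k(0)=1$. By \eqref{Xxi}, $kgk^{-1}$ is constant.
Hence $g=k^{-1}g_0k$ and $\xi=k^{-1}\cdot\xi_0$. It follows that
\[
(\dot u,\,w^{-1}\dot w)=(-\iota^*\xi,\,-\xi-R(u)\xi)=-V_\xi .
\]
So $(u,w)$ stays in $\cL$, and $(u,k)$ is a factorization with $Z=0$.

Conversely, let $(u,k)$ be a factorization and put $\xi=k^{-1}\cdot\xi_0$. The
velocity $(\dot u,\,-\xi+k^{-1}\dot k)$ of $(u,w)$ lies in $\cE$, so it has the
form $V_A+W_{Z'}$. The $\fg^*$-component gives $A=-\xi$. The other components give
\begin{equation}\label{kZ}
k^{-1}\dot k=-R(u)\xi+Z',\qquad \dot u=-\iota^*\xi-Z'\cdot u .
\end{equation}
Thus $Z=Z'\in\fh$. Since $\cL$ is $H$-stable, $(h^{-1}\cdot u,kh)$ is again a
factorization, and for it $Z$ is replaced by $h^{-1}\cdot(Z+\dot hh^{-1})$. The
equation $\dot hh^{-1}=-Z$ is solvable on all of $I$, so we can make $Z=0$. Then
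\eqref{kZ} and the identity $\nabla f(k^{-1}g_0k)=\xi$ show that
$(u,k^{-1}g_0k)$ solves \eqref{Xxi}. This proves (a) and (b).

When $Z=0$, \eqref{kZ} is an ordinary differential equation for $(u,k)$, so it
has only one solution with the given initial value. This proves (c).
\end{proof}

When $L$ is closed, solving \eqref{fact} amounts to inverting one fixed map,
independent of the Hamiltonian and the initial data.

\begin{proposition}
If $L$ is closed, then $(u,k)\mapsto k\Phi(u)$ is a submersion
$U\times G\to D/L$. The kernel of its differential is the tangent space to the
orbit of the action $(u,k)h=(h^{-1}\cdot u,kh)$.
\end{proposition}

\begin{proof}
The map $(u,w)\mapsto w\Phi(u)$ on $U\times D$ is a $D$-equivariant submersion
whose fibers are the leaves of $\cE$. A vector $V_A+W_Z$ is tangent to $U\times G$
only when $A=0$. This identifies the kernel, and the rank is then
$\dim G=\dim D/L$.
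\end{proof}

\begin{remark}\label{rem:Li}
The modified dynamical Yang--Baxter equation is the case $\chi(A,B)=-[KA,KB]$,
with $K:\fg^*\to\fg$ symmetric and equivariant. If $K$ is invertible, then
$X+A\mapsto(X+KA,X-KA)$ identifies $\fd$ with $\fg\oplus\fg$, and we may take
$D=G\times G$. For the factorization with $Z=0$, the components
$k_\pm=e^{\mp tK\xi_0}k$ of $e^{-t\xi_0}k\in D$ satisfy
\[
k_+k_-^{-1}=e^{-2tK\xi_0},\qquad k_\pm^{-1}\dot k_\pm=-(R(u)\pm K)\xi .
\]
After the rescaling of the bracket by $1/2$ made in \cite{L1}, these are the
factors of \cite[Thm.~4.9]{L1}.
\end{remark}

\section{Degenerate integrability of the reduced systems}

Consider the map
\[
\Psi:\cL\times G\to D,\qquad \Psi(u,w,g)=wgw^{-1}.
\]
It is invariant under $(u,w,g)\mapsto(h^{-1}\cdot u,wh,h^{-1}gh)$, and it takes
the action of $L$ on $\cL$ to conjugation. So a function on $D$ that is invariant
under conjugation by $L$ gives an $H$-invariant function on $\IG$. Since $g_0$
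fixes $\xi_0$, Theorem~\ref{thm:fact} shows that such a function is a first
integral. The next proposition shows that $\Psi$ loses nothing but the directions
of motion. We write $\fh\cdot x$ for the tangent space to the $H$-orbit of $x$,
and put
\[
F_x=\fh\cdot x+\{X_\xi:\xi\in(\fg^*)^g\}\qquad(x=(u,g)\in\IG).
\]

\begin{proposition}\label{prop:ker}
A vector tangent to $\cL\times G$ is mapped by $d\Psi$ to a vector tangent to the
$L$-conjugation orbit if and only if its projection to $\IG$ lies in $F_x$.
\end{proposition}

\begin{proof}
Lifts of a vector $v\in T_x\IG$ differ by generators of the $L$-action. So we must
show that $v$ has a lift killed by $d\Psi$ if and only if $v\in F_x$. The
generators of the $H$-action are killed by $d\Psi$. After subtracting one of them,
we may assume that the lift satisfies $(\dot u,w^{-1}\dot w)=-V_A$. Then
\[
\Ad_w^{-1}(\dot\Psi\Psi^{-1})=(g\cdot A-A)+\bigl(\dot gg^{-1}-RA+g\cdot RA\bigr).
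\]
The first term is in $\fg^*$ and the second is in $\fg$. Both vanish exactly when
$A\in(\fg^*)^g$ and $v=X_A$.
\end{proof}

From now on $R$ is holomorphic, $G$ and $D$ are complex linear algebraic groups,
and the homomorphism $G\to D$ is algebraic. Such a $D$ exists in each of the
following cases.
\begin{itemize}
\item If $\chi=0$, take $D=G\ltimes\fg^*$.
\item In the situation of Remark~\ref{rem:Li}, take $D=G\times G$.
\item If $G$ is semisimple, $\chi$ may be arbitrary. It is a multiple of the Lie
bracket on each simple ideal, so each ideal falls under one of the first two
cases. Take the product for the universal cover of $G$, and divide by the kernel
of the covering, which is central in this product.
\end{itemize}

The quotient $\IG/H$ can be singular or non-Hausdorff. We therefore describe its
symplectic leaves through their preimages.

\begin{definition}
A \emph{reduced leaf} is a connected, $H$-stable, immersed complex submanifold
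$S\subset\IG$, contained in a symplectic leaf $(\Sigma,\omega)$ of $\Gamma$, such
that at each $x\in S$:
\begin{enumerate}
\item[(i)] the kernel of $\omega$ on $T_xS$ is $\fh\cdot x$;
\item[(ii)] $X_{\nabla f}\in T_xS$ for every polynomial central function $f$.
\end{enumerate}
It is \emph{regular} if $T_xS=T_x\Sigma\cap T_x\IG$ for all $x\in S$.
\end{definition}

The Marsden--Weinstein reductions of the leaves of $\Gamma$, over the set where
$H$ acts locally freely, come from regular reduced leaves. The definition also
admits the orbit-type strata of singular reduction, wherever these are defined.
For trivial $H$, every symplectic leaf of $G$ is a regular reduced leaf.

Let $2n$ be the dimension of $T_xS/\fh\cdot x$ at a generic point. Let
$Y\subset G$ be the Zariski closure of the set of conjugates of the elements $g$
with $(u,g)\in S$. It is irreducible, since $G\times S$ is a connected complex
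manifold. The Hamiltonians on $S$ are the pull-backs of the rational central
functions on $Y$. We denote this field by $I(S)$, and the number of its
functionally independent elements by $\ell$. Degenerate integrability means that
$I(S)$ is Poisson commutative and has $2n-\ell$ independent $H$-invariant common
first integrals.

We use two theorems of Rosenlicht \cite{Ro}; see also \cite[\S2]{PV}. Let an
algebraic group $A$ act on an irreducible complex variety $Q$.
\begin{enumerate}
\item[(R1)] On some smooth, dense, $A$-stable open subset of $Q$, finitely many
elements of $\C(Q)^A$ are regular and separate the orbits, and the common kernel
of their differentials is the tangent space to the orbit.
\item[(R2)] If $A$ is connected and solvable, the rational quotient map of $Q$ by
$A$ has a rational section.
\end{enumerate}
We also use two facts about algebraic Lie algebras \cite[\S7]{Bo}. A subalgebra
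generated by algebraic subalgebras is algebraic. For any subalgebra
$\fl\subset\fd$ with algebraic hull $\bar\fl$, the derived algebra $[\fl,\fl]$ is
algebraic and equals $[\bar\fl,\bar\fl]$.

\begin{lemma}\label{lem:log}
Let $Q\subset D$ be an irreducible closed subvariety, stable under conjugation by
the identity component $L^0$. There are finitely many functions of the form
\begin{equation}\label{elem}
\rho_0+\sum_i\rho_i\log\sigma_i,\qquad \rho_i,\sigma_i\in\C(Q),
\end{equation}
whose differentials have common kernel $\fl\cdot y$ at every point $y$ of a dense
Zariski open subset of $Q$.
\end{lemma}

\begin{proof}
The Zariski closure $\bar L$ of $L^0$ preserves $Q$. Its commutator subgroup $L'$
has Lie algebra $[\fl,\fl]\subset\fl$. By (R1), we may replace $Q$ by a model of
the field $E=\C(Q)^{L'}$ on which $A=\bar L/L'$ acts. The group $A$ is the product
of a torus and a vector group. Put $E_0=E^A$.

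By (R2), the generic $A$-orbit has a point over $E_0$. It is therefore a quotient
group of $A$ over $E_0$, and hence a product of multiplicative and additive
groups. Let $\sigma_i$ and $\eta_j$ be the corresponding coordinates, and let
$z_1,\dots,z_p$ be the list of the $\log\sigma_i$ and the $\eta_j$. For $X\in\fl$
we have $Xz_i\in E_0$.

Let $c$ run through a basis of the space of vectors in $E_0^p$ such that
$\sum c_iXz_i=0$ for all $X\in\fl$. Take the functions $\sum c_iz_i$ together with
generators of $E_0$. At a generic point, the latter cut out the tangent space to
the $A$-orbit. On that space the $dz_i$ are linear coordinates, so the former cut
out the image of $\fl$.
\end{proof}

\begin{theorem}\label{thm:int}
Let $S$ be a reduced leaf, and suppose that $G$ is reductive or that $S$ is
regular. Then $I(S)$ is Poisson commutative, and the following hold.

\textup{(a)} It has $2n-\ell$ independent, $H$-invariant, possibly multivalued
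common first integrals, obtained by composing functions of the form \eqref{elem}
with $\Psi$.

\textup{(b)} If $L$ is an algebraic subgroup of $D$, these integrals can be chosen
to be rational functions of $\Psi$ that are single-valued and meromorphic on $S$.

\textup{(c)} If $G$ is reductive, $I(S)$ is algebraic over the subfield generated
by the polynomial central functions. So these functions already supply $\ell$
independent Hamiltonians.
\end{theorem}

\begin{proof}
\emph{The integrals.} Let $\widetilde S$ be a connected component of the preimage
of $S$ in $\cL\times G$. It is a principal bundle over $S$ under an open subgroup
$L_1\subset L$. The Zariski closure $Q$ of $\Psi(\widetilde S)$ is irreducible and
stable under conjugation by $L_1$. For (a), take the functions of
Lemma~\ref{lem:log} on $Q$. For (b), the group $L_1$ is algebraic, and we take the
invariants given by (R1). Their composites with $\Psi$ are meromorphic and
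$L_1$-invariant, so they descend to $S$.

In both cases, the preimage of a dense Zariski open subset of $Q$ is the
complement of a proper analytic subset of $\widetilde S$. By
Proposition~\ref{prop:ker}, the differentials of our functions on $S$ therefore
have common kernel
\begin{equation}\label{kernel}
T_xS\cap F_x
\end{equation}
at a generic point $x$. So far we have used only that $S$ is a connected
$H$-stable complex submanifold.

\emph{The Hamiltonians.} Suppose $G$ is reductive. A common level set of the
polynomial central functions is a finite union of conjugacy classes \cite{St}. The
generic level sets in $Y$ thus have the dimension of the generic conjugacy class
in $Y$. By (R1), the restrictions of these functions generate a field of the same
transcendence degree as $\C(Y)^G$. This proves (c).

Now let $x=(u,g)\in S$ be generic, and identify $T_gY$ with a subspace of $\fg$ by
right translation. Call $v\in T_xS$ a Hamiltonian vector of $f\in I(S)$ if
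$\omega(v,\cdot)=df$ on $T_xS$. By (i), such a vector exists and is unique modulo
$\fh\cdot x$. The Hamiltonian vectors of all $f\in I(S)$ therefore form a subspace
$B_x\supset\fh\cdot x$ of codimension $2n-\ell$ in $T_xS$. We claim that
\begin{equation}\label{claim}
B_x=T_xS\cap F_x .
\end{equation}
Each $X_\xi$ is a Hamiltonian vector on $\Gamma$, so it is tangent to $\Sigma$.
With the appropriate sign convention for $\omega$,
\begin{equation}\label{omega}
\omega(X_\xi,v)=\la\xi,\dot gg^{-1}\ra\qquad\text{for }v=(\dot u,\dot g)\in T_xS .
\end{equation}

Suppose that $X_\xi\in T_xS$. The covector $\xi$ annihilates the tangent space to
the conjugacy class of $g$. By (R1), it agrees on $T_gY$ with the differential of
some $f\in\C(Y)^G$. By \eqref{omega}, $X_\xi$ is a Hamiltonian vector of $f$. This
proves the inclusion $\supset$ in \eqref{claim}.

Conversely, let $f\in\C(Y)^G$ and extend $df$ from $T_gY$ to a covector
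$\xi\in\fg^*$. Then $\xi\in(\fg^*)^g$. If $S$ is regular, then
$X_\xi\in T_x\Sigma\cap T_x\IG=T_xS$. If $G$ is reductive, (c) lets us choose
$\xi$ to be the gradient at $g$ of a polynomial central function, and then
$X_\xi\in T_xS$ by (ii). In both cases $X_\xi$ is a Hamiltonian vector of $f$ by
\eqref{omega}. This proves \eqref{claim}.

Vectors in $F_x$ move $g$ within its conjugacy class, so \eqref{claim} shows that
$I(S)$ is commutative. By \eqref{kernel} and \eqref{claim}, the differentials of
our functions have common kernel $B_x$. So they are $H$-invariant first integrals,
and exactly $2n-\ell$ of them are independent.
\end{proof}

The hypothesis in (b) is automatic in the main dynamical case. There $\Phi$ can
also be written down.

\begin{theorem}\label{thm:max}
Let $G$ be semisimple, and let $H$ be a connected reductive subgroup containing a
maximal torus $T$ of $G$. Then $L$ is algebraic for every holomorphic
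$H$-equivariant dynamical $r$-matrix. Consequently, the reduced system is
degenerately integrable, with meromorphic integrals, on every reduced leaf.
\end{theorem}

\begin{proof}
Identify $\ft^*$ with the $T$-fixed subspace of $\fg^*$, and through $\iota^*$
with that of $\fh^*$. The form of $\chi$ on the simple ideals shows that
$\ft\oplus\ft^*$ is an abelian subalgebra of $\fd$. For $\lambda\in U\cap\ft^*$,
equivariance gives $R(\lambda)\ft^*\subset\ft$. Along a curve $\lambda(t)$ in
$U\cap\ft^*$, the velocity of $(\lambda,e^\lambda)$ is therefore
\begin{equation}\label{section}
(\dot\lambda,\dot\lambda)=V_{\dot\lambda}-W_{R(\lambda)\dot\lambda}\in\cE .
\end{equation}
Let $U'$ be the set of regular semisimple elements of $\fh^*$ that lie in $U$. Let
$\Lambda$ be a component of $U'\cap\ft^*$. By \eqref{section}, we can choose the
leaf $\cL$ to contain $(\lambda,e^\lambda)$ for all $\lambda\in\Lambda$.

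Apply \eqref{l} at such a point. It shows that $\ft\subset\fl$. It also shows that
the $T$-fixed elements of $\fl$ come from pairs $A\in\ft^*$, $Z\in\ft$ with
$\iota^*A=Z\cdot\lambda=0$. Thus $\fl^T=\ft$. Decomposing $\fl$ into weight spaces
gives $\fl=\ft+[\fl,\fl]$, so $\fl$ is algebraic.

It remains to show that $L$ has finitely many components. The part $\cL'$ of $\cL$
over $U'$ is connected, being the complement of a proper analytic subset. Let
$\cP$ be the part of $\cL$ over $U'\cap\ft^*$. The action map
$\cP\times H\to\cL'$ is surjective and open. If an element of $H$ carries one
point of $\cP$ to another, it normalizes $T$. So the $H$-saturations of the
components of $\cP$ are open, and any two are equal or disjoint. Since $\cL'$ is
connected, the finite group $N_H(T)/T$ permutes the components of $\cP$
transitively. The part of $\cP$ over $\Lambda$ is
$\{(\lambda,le^\lambda):l\in L\}\cong\Lambda\times L$. Hence $L$ has finitely many
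components. The last assertion now follows from Theorem~\ref{thm:int}(b).
\end{proof}

\begin{remark}\label{rem:BD}
(a) The proof shows that $U'=H\cdot\Lambda$ and that
$\Phi(h\cdot\lambda)=he^{-\lambda}L$ for $\lambda\in\Lambda$. So \eqref{fact} is
explicit for all these $r$-matrices.

(b) Let $H$ be trivial, let $G$ be simple, and let $R$ be a Belavin--Drinfeld
$r$-matrix \cite{BD}. Identify $\fg^*$ with $\fg$ so that $K=\frac12$. Then $R$
preserves $\ft$ and the two maximal nilpotent subalgebras $\mathfrak n_\pm$. The
group $L$ is connected, and for the leaf through the identity its Lie algebra is
spanned by nilpotent elements and the toral subalgebra
$\{((R+\frac12)A,(R-\frac12)A):A\in\ft\}$. So $L$ is algebraic if $R|_\ft$ has a
rational matrix in the basis of simple coroots. Theorem~\ref{thm:int}(b) thus
extends the result of \cite{Re} to all such $r$-matrices.
\end{remark}

\section{The hyperbolic spin Ruijsenaars--Schneider models}

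Let $G$ be simple and simply connected, of rank $r$, with maximal torus $H$.
Identify $\fg^*$ with $\fg$ by the Killing form, and let $\Pi_\fh$ be the
orthogonal projection to $\fh$. Fix a subset $\pi'$ of the simple roots, and let
$\la\pi'\ra$ be the set of roots in its span. The $r$-matrix of \cite[\S5]{L1}
vanishes on $\fh$ and acts on root vectors by
$R(q)e_\alpha=-\phi_\alpha(q)e_\alpha$. Here
\[
\phi_\alpha(q)=\tfrac12\coth\tfrac12\alpha(q)\qquad\text{for }\alpha\in\la\pi'\ra,
\]
and $\phi_\alpha=\pm\frac12$ for the remaining positive and negative roots
respectively. It solves the modified equation with $K=\frac12$. We work on its
whole domain
\[
U=\{q\in\fh:\ e^{\alpha(q)}\ne1\text{ for all }\alpha\in\la\pi'\ra\},
\]
which is not simply connected unless $\pi'$ is empty. The RS models are the flows
of the fundamental characters.

Let $M$ be the Levi subgroup of $\pi'$, and let $N_\pm$ be the unipotent radicals
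of the two standard opposite parabolic subgroups with Levi factor $M$. In
$D=G\times G$ put
\[
L=\{(n_-m,\;n_+m):n_\pm\in N_\pm,\ m\in M\},\qquad
\cL=\{(q,\;l\,(e^{q/2},e^{-q/2})):q\in U,\ l\in L\}.
\]
Then $\cL$ is a leaf of $\cE$. Indeed, $V_A$ and $W_Z$ are clearly tangent to it
for $A,Z\in\fh$. The $D$-component of $V_{e_\alpha}$ is
$((\frac12-\phi_\alpha)e_\alpha,(-\frac12-\phi_\alpha)e_\alpha)$, which equals
\[
(e_\alpha,0),\qquad (0,-e_\alpha),\qquad\text{or}\qquad
(1-e^{\alpha(q)})^{-1}(e_\alpha,\,e^{\alpha(q)}e_\alpha),
\]
according as $\alpha$ is a root of $N_-$, $N_+$ or $M$. So $V_{e_\alpha}$ is also
tangent to $\cL$. Finally, $\cL$ is closed, connected, and of the right dimension.

Let $\Omega$ be the set of products $n_-mn_+$ with $m$ regular semisimple in $M$.
It is the complement of the zero set of a polynomial $\delta$ on $G$. To obtain
$\delta$, multiply the Weyl discriminant of $m$ by a sufficiently high power of
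the product of the principal generalized minors indexed by $\pi\setminus\pi'$.

\begin{theorem}
Let $\pi'$ be any set of simple roots.

\textup{(a)} Let $f$ be central, put $\xi_0=\nabla f(g_0)\in\fg$, and let
$y(t)=e^{q_0/2}e^{-t\xi_0}e^{q_0/2}$. The flow line of $f$ through $(q_0,g_0)$
exists on $I$ if and only if the entire function $\delta(y(t))$ has no zero in
$I$. In that case write
\begin{equation}\label{gauss}
y(t)=n_-\,m\,e^{q}\,m^{-1}\,n_+,\qquad \Pi_\fh(m^{-1}\dot m)=0,
\end{equation}
with $n_\pm\in N_\pm$, $m\in M$, $q(0)=q_0$ and $m(0)=1$. The flow line is $q(t)$
together with
\[
g(t)=b^{-1}g_0b,\qquad b=e^{-q_0/2}\,n_-m\,e^{q/2}.
\]

\textup{(b)} The rational $L$-invariant functions of the pair
$(e^{q/2}ge^{-q/2},\,e^{-q/2}ge^{q/2})$ provide $\dim G-r$ independent
$H$-invariant first integrals on $U\times G$. The model is degenerately
integrable, with meromorphic integrals, on every reduced leaf.
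\end{theorem}

\begin{proof}
Equation \eqref{fact} says that, for some $(p_-,p_+)\in L$,
\[
e^{q_0/2}e^{-t\xi_0/2}k=p_-e^{q/2},\qquad
e^{-q_0/2}e^{t\xi_0/2}k=p_+e^{-q/2}.
\]
Put $p_-=n_-m$ and $p_+=n_+^{-1}m$. These two equations are equivalent to the
first equation in \eqref{gauss} together with $k=e^{t\xi_0/2}b$. So a
factorization on $I$ forces $y(I)\subset\Omega$. Conversely, the map
\[
N_-\times M/H\times U\times N_+\to\Omega,\qquad
(n_-,mH,q,n_+)\mapsto n_-me^qm^{-1}n_+,
\]
is a covering. If $y(I)\subset\Omega$, we lift $y$ through it, and then lift $mH$
to $M$ subject to the second equation in \eqref{gauss}. This gives a factorization
on $I$.

For this factorization, \eqref{kZ} gives $\dot q=-\Pi_\fh\xi$, and
$\Pi_\fh R(q)=0$. Hence
\[
Z=\Pi_\fh(k^{-1}\dot k)
=\tfrac12\Pi_\fh\xi+\Pi_\fh(m^{-1}\dot m)+\tfrac12\dot q=0 .
\]
Since $e^{t\xi_0/2}$ commutes with $g_0$, part (a) follows from
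Theorem~\ref{thm:fact}.

The pair in (b) is the value of $\Psi$. For generic $g$, the $H$-orbit has
dimension $r$, and $\Pi_\fh$ maps $\fg^g$ isomorphically onto $\fh$. Thus
$\dim F_x=2r$. Applying \eqref{kernel} to $S=U\times G$ gives $(r+\dim G)-2r$
independent integrals. The last assertion is Theorem~\ref{thm:int}(b).
\end{proof}

For $\pi'=\pi$, \eqref{gauss} is the diagonalization of \cite[\S5]{L1}, and the
integrals include the traces of words in $g$ and $e^qge^{-q}$, as in \cite{AR}.
The solution for general $\pi'$ is also discussed in \cite{L2}. What the theorem
adds is the exact lifespan, and integrability for all $\pi'$ on all leaves.

\section{A system with too few meromorphic integrals}

We now show that the hypothesis on $L$ in Theorem~\ref{thm:int}(b) cannot be
dropped. Take $G=SL_3(\C)$ with the trace form, and let $H$ be trivial. For real
$\theta$, let $(\rho_{jl})$ be the skew-symmetric matrix with
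$\rho_{12}=\rho_{23}=\rho_{31}=\theta$. Define $R$ on matrix units by
\[
Re_{jl}=\tfrac12\sgn(j-l)\,e_{jl}\quad(j\neq l),\qquad
Re_{jj}=\textstyle\sum_l\rho_{jl}e_{ll}.
\]
This is the standard $r$-matrix plus a skew-symmetric Cartan term, so it solves
the modified equation with $K=\frac12$ \cite{BD}. Let $S$ be the set of matrices
\[
g=\begin{pmatrix}a&b_1&0\\c_1&*&b_2\\0&c_2&a'\end{pmatrix}\in SL_3(\C),
\qquad aa'b_1b_2c_1c_2\ne0 .
\]
Put $f_1=\tr g$ and $f_2=\tr g^{-1}$.

\begin{theorem}\label{thm:counter}
The six-dimensional manifold $S$ is an open subset of a symplectic leaf. If
$\theta$ is irrational, every meromorphic function on $S$ that Poisson commutes
with $f_1$ and $f_2$ is functionally dependent on them. Hence the central
functions are neither degenerately integrable nor Liouville integrable on this
leaf by means of meromorphic functions.
\end{theorem}

\begin{proof}
From \eqref{bracket} we obtain
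\[
\{g_{ij},g_{kl}\}=\tfrac12\bigl(\sgn(i-k)+\sgn(j-l)\bigr)g_{il}g_{kj}
+(\rho_{jl}-\rho_{ik})g_{ij}g_{kl}.
\]
So $g_{13}$ and $g_{31}$ each generate a Poisson ideal, and $S$ is a Poisson
submanifold. With $d_i=b_ic_i$, the functions $a,a',d_1,d_2,b_1,b_2$ identify $S$
with $(\C^*)^6$. The brackets of their logarithms are constant. The following
table gives $\{\log(\text{row}),\log(\text{column})\}$, and in addition
$\{b_1,b_2\}=0$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccc}
 &a&a'&d_1&d_2&b_1&b_2\\\hline
a&0&0&-1&0&\theta-\frac12&-2\theta\\
a'&0&0&0&1&-2\theta&\theta+\frac12\\
d_1&1&0&0&-1&2\theta&-\theta-\frac12\\
d_2&0&-1&1&0&\frac12-\theta&2\theta
\end{array}
\]
It follows that
\[
\begin{aligned}
J_1&=\log b_1+(\theta-\tfrac12)\log d_1+2\theta\log d_2,\\
J_2&=\log b_2-2\theta\log d_1-(\theta+\tfrac12)\log d_2
\end{aligned}
\]
commute with $a,a',d_1,d_2$, and that $\{J_1,J_2\}=3\theta^2+\frac14\neq0$. The
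first four columns of the table form a matrix with Pfaffian $1$. Hence $S$ is
symplectic. Since $f_1$ and $f_2$ are functions of $a,a',d_1,d_2$, the multivalued
functions $J_1$ and $J_2$ are first integrals.

Let $P(z)=z^3-f_1z^2+f_2z-1$ be the characteristic polynomial of $g$. Evaluating
it at $a$ and $a'$ gives, when $a\ne a'$,
\begin{equation}\label{sep}
d_1=\frac{P(a)}{a'-a},\qquad d_2=\frac{P(a')}{a-a'} .
\end{equation}
Thus $f_1,f_2,a,a',b_1,b_2$ are coordinates on the part of $S$ where $a\neq a'$,
subject only to $aa'(a-a')P(a)P(a')b_1b_2\ne0$. There the Hamiltonian vector
fields of $f_1$ and $f_2$ are independent. So they span the tangent spaces to the
common level sets of $f_1,f_2,J_1,J_2$. A meromorphic function $F$ commuting with
$f_1$ and $f_2$ is therefore locally a function of these four.

Start at a point where $P$ has simple roots, and keep $f_1,f_2,J_1,J_2$ and $a'$
fixed. Let $a$ describe a loop that winds twice around one root of $P$, and does
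not wind around $a'$ or the other roots. By \eqref{sep}, $\log d_1$ increases by
$4\pi i$ and $\log d_2$ is unchanged. So $(b_1,b_2)$ returns as
$(\zeta^{-1}b_1,\zeta^2b_2)$, where $\zeta=e^{4\pi i\theta}$. The corresponding
loop for $a'$ gives $(\zeta^{-2}b_1,\zeta b_2)$. By analytic continuation, $F$ is
invariant under both substitutions, with the other coordinates fixed.

The group that they generate contains $b_1\mapsto\zeta^3b_1$ and
$b_2\mapsto\zeta^3b_2$. For irrational $\theta$, the powers of $\zeta^3$ are dense
in the unit circle. Hence $F$ does not depend on $b_1,b_2$. It then does not
depend on $J_1,J_2$ either, and $dF\wedge df_1\wedge df_2=0$.

Here $n=3$ and $\ell=2$. Degenerate integrability would need four independent
integrals, and Liouville integrability would need three.
\end{proof}

\begin{remark}
(a) The functions $f_1,f_2,J_1,J_2$ form a complete set of integrals involving
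logarithms, in agreement with Theorem~\ref{thm:int}(a). For rational $\theta$,
suitable powers of $e^{J_1}$ and $e^{J_2}$ are rational functions, in agreement
with Remark~\ref{rem:BD}(b).

(b) The failure also occurs for nonconstant $r$-matrices. Take the product of this
example with the $SL_2$ model of Section 5, on a reduced leaf with $n=\ell=1$. By
Theorem~\ref{thm:counter}, a common meromorphic integral depends only on $f_1$,
$f_2$ and the Hamiltonian of the second factor. This leaves three independent
integrals on a reduced phase space of dimension eight.
\end{remark}

\end{document}
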